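# Zero-Error Function Computation through a Bidirectional Relay: Shorter Proofs by Sending List Positions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two nodes observe correlated sources $X$ and $Y$, and each wants $Z=f(X,Y)$. Ravi and Dey showed that when a relay knows both sources, the optimal zero-error broadcast rate is $\max\{H(Z|X),H(Z|Y)\}$. Their proof takes a Slepian–Wolf code and adds a second code for the inputs on which it fails. We give a short, self-contained proof with a single code that never fails. The relay sends a bin index and the position of $Z^n$ in each receiver's list of that bin. The analysis needs no typical sets, error events or earlier coding theorem, and it bounds the redundancy by $O(\sqrt n)$ bits. Sending list positions also gives a short proof of their single-letter zero-error inner bound for the relay network.

## I. Introduction

The nodes of a network often need only a function of the data held elsewhere, and computing it can take less communication than collecting the data. The possible savings have been studied with zero error [3], [5] and with vanishing error [4].

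Ravi and Dey [1] posed this question for a *relay network* (RN). Node A observes $X$ and node B observes $Y$. Each sends one message to a relay C, which then broadcasts one message to both. Both nodes must recover $Z=f(X,Y)$. If the relay is given $X$ and $Y$, only the broadcast remains, and the model is called the *broadcast function network* (BFN). The main characterization in [1], Theorem 1 there, states that the optimal zero-error rate of the BFN is $\max\{H(Z|X),H(Z|Y)\}$.

The proof in [1] builds a code that usually works and then repairs it. It bins the sequences $z^n$, lists four events on which typicality decoding can fail, and bounds their probability by the Slepian–Wolf result [6]. A flag bit and a second code handle those events. The converse converts a zero-error code into a vanishing-error code and uses [6] again. Sun and Jafar [7, Thm. 1] give the repair step for general computation broadcast, still starting from a vanishing-error code. The special case of exchanging $X$ and $Y$ has also been treated by graph coloring [2], [8].

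We avoid the repair. The relay knows what each receiver knows, so it can tell each one where $Z^n$ stands in its list of candidates. Decoding is then correct for every binning and every input. It remains only to check that the two positions are cheap to send.

The ingredients are classical. Random binning is due to Cover [9]. The bound $1/p$ on the rank of an outcome of probability $p$ appears in Wyner [10], and the integer code is due to Elias [11]. The closest idea we know is Muchnik's theorem for two conditions in Kolmogorov complexity [12], [13], where one hash value and short advice for each decoder determine a string. Our code is an average-length counterpart of that construction. For the relay network we also use the exponential race of Li and El Gamal [14] and the rank bound of Li and Anantharam [15], which we prove in the finite form needed.

### A. Contributions and organization of the paper

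- We prove the broadcast theorem [1, Thm. 1] for arbitrary $f$ and $p_{XY}$, with an explicit bound at every block length (Theorem 1). The proof uses one counting bound, Jensen's inequality and a variance.
- We prove the other zero-error coding theorem of [1], the inner bound for the RN [1, Thm. 3], without typicality or fallback transmissions (Theorem 2). The proof of Theorem 1 does not depend on this part.

| | Proof in [1] | Proof here |
|---|---|---|
| BFN, achievability | Random bins, typical sets, four error events, Slepian–Wolf bound, second code | Random bins, mean of a list position |
| BFN, converse | Code conversion, Slepian–Wolf converse | One chain of entropy inequalities |
| RN, inner bound | Covering lemma, Markov lemma, fallback at each encoder, decoding subcases | Mean of a list position |

Section II gives the definitions and Section III states the results. The proofs are in Section IV, and Section V concludes.

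## II. Problem formulation and preliminaries

All alphabets are finite and logarithms are to base 2. The pairs $(X_t,Y_t)$ are i.i.d. with pmf $p_{XY}$ and support $S_{XY}$, and $Z_t=f(X_t,Y_t)$. Bold letters denote blocks of length $n$, and pmfs of blocks are product pmfs. Ties in any ordering are broken lexicographically.

For an integer $i\ge1$, let $\gamma(i)$ consist of $\lfloor\log i\rfloor$ zeros followed by the binary expansion of $i$. This code is prefix free, and
$$|\gamma(i)|\le 2\log i+1. \tag{1}$$

### A. Zero-error function computation

As in [1], [2], each encoder uses a prefix-free set of binary words. Its rate is the expected message length divided by $n$.

*Broadcast Function Network:* The relay sends $M=\phi_C(\mathbf X,\mathbf Y)$. The code has zero error if, with probability one, A recovers $\mathbf Z$ from $(M,\mathbf X)$ and B recovers $\mathbf Z$ from $(M,\mathbf Y)$. The infimum of the rates of such codes, over all $n$, is denoted by $R^{*}_{(0)}$.

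*Relay Network:* A sends a function of $\mathbf X$, B sends a function of $\mathbf Y$, and the relay broadcasts a function of these two messages. Each node decodes from its own source and the broadcast. An *unrestricted input scheme* must, for every pair $(\mathbf x,\mathbf y)$, produce $f(x_t,y_t)$ at both nodes for each $t$ with $(x_t,y_t)\in S_{XY}$. In particular, it has zero error. The region $\mathcal R_{(u)}$ is the closed convex hull of the triples $(R_A,R_B,R_C)$ that are componentwise at least the rates of some such scheme. Concatenating copies of a scheme makes its block length as large as desired without changing its rates.

### B. Graph theoretic definitions

These definitions are needed only for Theorem 2. Write $\Gamma(G)$ for the family of independent sets of a graph $G$. The confusability graph $G^f_{X|Y}$ joins $x$ and $x'$ if some $y$ satisfies $(x,y),(x',y)\in S_{XY}$ and $f(x,y)\ne f(x',y)$. The graph $G^f_{Y|X}$ is defined symmetrically.

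Consider a pmf
$$p(q)\,p(x,y)\,p(u_1|x,q)\,p(u_2|y,q)\,p(w|u_1,u_2,q), \tag{2}$$
and call a tuple of values *possible* if it has positive probability. For each $q$, define a graph $\widetilde G_q$ on $\mathcal U_1\times\mathcal U_2$. It joins $(u_1,u_2)$ and $(u_1',u_2')$ if there are possible tuples $(q,x,y,u_1,u_2)$ and $(q,x',y',u_1',u_2')$ such that

1. $f(x,y)\ne f(x',y')$, and
2. $(x,u_1)=(x',u_1')$ or $(y,u_2)=(y',u_2')$.

**Definition 1.** The pmf (2) is *admissible* if, with probability one,
$$X\in U_1\in\Gamma(G^f_{X|Y}),\qquad Y\in U_2\in\Gamma(G^f_{Y|X}),\qquad (U_1,U_2)\in W\in\Gamma(\widetilde G_Q).$$

In [1], the last graph is defined without mention of $Q$. If it is formed from the marginal pmf of $(X,Y,U_1,U_2)$, it contains every $\widetilde G_q$, so Definition 1 covers that reading too.

## III. Results

Let $\sigma_A$ and $\sigma_B$ be the standard deviations of $\log p(Z|X)$ and $\log p(Z|Y)$.

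**Theorem 1 (BFN).** *Let $R=\max\{H(Z|X),H(Z|Y)\}$. Every zero-error code of length $n$ has $\mathbb E|M|\ge nR$, and for every $n$ there is one with*
$$\mathbb E|M|\le nR+2(\sigma_A+\sigma_B)\sqrt n+7 .$$
*Hence $R^{*}_{(0)}=\max\{H(Z|X),H(Z|Y)\}$.*

**Theorem 2 (RN, zero-error inner bound).**

*(a) For an admissible pmf, put $I_1=I(X;U_1|Q)$, $I_2=I(Y;U_2|Q)$ and $I_3=I(W;U_1,U_2|Q)$. Then $\mathcal R_{(u)}$ contains every triple with*
$$R_A\ge I_1,\qquad R_B\ge I_2,\qquad R_C\ge\min\{I_3,\max\{I_1,I_2\}\}.$$

*(b) The bounds $I_3$ and $\max\{I_1,I_2\}$ are not comparable in general, even for constant $Q$.*

## IV. Zero-error computation: Proofs of Theorems 1 and 2

### A. Proof of Theorem 1

**Converse.** The code is prefix free and $(M,\mathbf X)$ determines $\mathbf Z$, so
$$\mathbb E|M|\ge H(M)\ge H(M|\mathbf X)\ge H(\mathbf Z|\mathbf X)=nH(Z|X).$$
The same holds with $Y$ in place of $X$.

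**The code.** Let $k=\lceil nR\rceil$, and let $h:\mathcal Z^n\to\{0,1\}^k$ assign sequences to bins. Node A lists each bin in decreasing order of $p(\cdot|\mathbf x)$, and node B in decreasing order of $p(\cdot|\mathbf y)$. The relay finds the positions $i$ and $j$ of $\mathbf z$ in their lists of the bin $h(\mathbf z)$, and sends
$$M=h(\mathbf z)\,\gamma(i)\,\gamma(j).$$
These words form a prefix-free set. Node A outputs entry $i$ of its list and node B outputs entry $j$ of its list. Both are correct, whatever $h$ is.

**Its length.** Choose the values of $h$ independently and uniformly, and fix $(\mathbf x,\mathbf y)$ of positive probability. At most $1/p(\mathbf z|\mathbf x)$ sequences are at least as likely as $\mathbf z$ given $\mathbf x$. Each of them other than $\mathbf z$ falls in the bin of $\mathbf z$ with probability $2^{-k}$. Put $D=\log\frac1{p(\mathbf z|\mathbf x)}-nH(Z|X)$. Since $k\ge nH(Z|X)$,
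$$\mathbb E_h[i]\le 1+\frac{2^{-k}}{p(\mathbf z|\mathbf x)}\le 1+2^{D}\le 2^{1+|D|}. \tag{3}$$
By Jensen's inequality, $\mathbb E_h[\log i]\le 1+|D|$.

Now average over the sources. Then $D$ is a sum of $n$ independent terms of mean zero and variance $\sigma_A^2$, so $\mathbb E|D|\le\sigma_A\sqrt n$. The same argument applies to $j$. By (1),
$$\mathbb E|M|\le k+2\,\mathbb E\log i+2\,\mathbb E\log j+2\le nR+2(\sigma_A+\sigma_B)\sqrt n+7 .$$
Some $h$ does at least as well as this average. ∎

**Remark 1.** The code is also correct on inputs of probability zero, if a node whose own block has probability zero uses the lexicographic order. With more receivers, one appends a position for each.

**Remark 2.** The optimal fixed-length rate under vanishing error is also $R$, and (3) shows this too. Take $k=\lceil n(R+\delta)\rceil$ with $\delta>0$, send only $h(\mathbf z)$, and let each node output the head of its list. Then $\Pr(i>1)\le\mathbb E\min\{1,2^{D-n\delta}\}$, which tends to zero because $D/n\to0$ in probability. The same holds for $j$. In the converse, Fano's inequality gives $H(M|\mathbf X)\ge nH(Z|X)-o(n)$, and likewise for $Y$.

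### B. Proof of Theorem 2

We need two lemmas. The first lets an encoder sample from any pmf and describe the sample by its position in a public list. It is a finite form of the rank bound in [15].

Give the elements $v$ of a finite set independent exponential weights $\xi_v$ of mean 1. For a pmf $P$, the *$P$-list* arranges the elements in increasing order of $\xi_v/P(v)$, where division by zero gives $\infty$. Its first entry is the *$P$-winner*.

**Lemma 1.** *Let $P$ and $P_0$ be pmfs with $P_0(v)>0$ whenever $P(v)>0$. Let $V$ be the $P$-winner and $K$ its position in the $P_0$-list. Then $V\sim P$ and*
$$\mathbb E[K\mid V=v]\le 1+P(v)/P_0(v).$$

*Proof.* Let $\tau=\xi_V/P(V)$. Up to null events, $V=v$ and $\tau=s$ mean that $\xi_v=sP(v)$ and $\xi_{v'}>sP(v')$ for all $v'\neq v$. The density of this in $s$ is $P(v)\prod_{v'}e^{-sP(v')}=P(v)e^{-s}$, where the product runs over all elements. Thus $V\sim P$ and $\mathbb E[\tau\mid V=v]=1$.

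Condition on $V=v$ and $\tau=s$. For $v'\ne v$, the excess $\xi_{v'}-sP(v')$ is again exponential of mean 1, so $\xi_{v'}\le a$ has probability at most $a$ for any $a\ge0$. For $v'$ to precede $v$ in the $P_0$-list, we need
$$\xi_{v'}\le sP(v)P_0(v')/P_0(v).$$
Summing over $v'$ bounds the expected number of predecessors by $sP(v)/P_0(v)$. Now average over $s$. ∎

The second lemma is the decoding property used in [4] and [1].

**Lemma 2.** *On the possible tuples of an admissible pmf, $f(x,y)$ is determined by $(x,u_2)$, and also by $(q,x,u_1,w)$. Symmetrically, it is determined by $(y,u_1)$, and also by $(q,y,u_2,w)$.*

*Proof.* Take possible tuples $(q,x,y,u_1,u_2,w)$ and $(q',x,y',u_1',u_2',w')$ with $f(x,y)\ne f(x,y')$. Then $y$ and $y'$ are adjacent in $G^f_{Y|X}$. No independent set contains both, so $u_2\ne u_2'$. If also $(q,u_1)=(q',u_1')$, then $(u_1,u_2)$ and $(u_1,u_2')$ are adjacent in $\widetilde G_q$, so $w\ne w'$. ∎

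*Proof of part (a).* If the conditioning event of one of the last three factors in (2) has probability zero, replace that factor by the pmf of its variable given $q$ alone. This leaves (2) unchanged, and it ensures the support condition of Lemma 1 below for all inputs.

**Encoding.** Draw an i.i.d. block $\mathbf q$ from $p(q)$. Draw independent weights on each of $\mathcal U_1^n$, $\mathcal U_2^n$ and $\mathcal W^n$. These choices are independent of the sources and known to all nodes. The public list of each of the three sets is its $p(\cdot|\mathbf q)$-list.

- A finds the $p(\cdot|\mathbf x,\mathbf q)$-winner $\mathbf u_1$ and sends its public position $K_1$.
- B finds the $p(\cdot|\mathbf y,\mathbf q)$-winner $\mathbf u_2$ and sends its public position $K_2$.
- The relay looks up $\mathbf u_1$ and $\mathbf u_2$. It finds the $p(\cdot|\mathbf u_1,\mathbf u_2,\mathbf q)$-winner $\mathbf w$, with public position $K_3$. If $I_3\le\max\{I_1,I_2\}$, it broadcasts $K_3$. Otherwise it broadcasts $K_1+K_2$, which plays the role of the XOR in [1].

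An integer $K$ with $b$ binary digits is sent as $\gamma(b)$ followed by those digits. This is prefix free. Here $b=O(n)$, so it takes at most $\log K+O(\log n)$ bits.

**Decoding.** From the broadcast, A learns either $\mathbf w$ or, by subtracting $K_1$, the block $\mathbf u_2$. A $P$-winner always has positive $P$-probability. So whenever $(x_t,y_t)\in S_{XY}$, the tuple $(q_t,x_t,y_t,u_{1t},u_{2t},w_t)$ is possible, and Lemma 2 gives A the value $f(x_t,y_t)$. Node B decodes in the same way. Every outcome of the random choices is therefore an unrestricted input scheme.

**Rates.** Average over the random choices and the sources. By Lemma 1, the components of $\Omega=(\mathbf Q,\mathbf X,\mathbf Y,\mathbf U_1,\mathbf U_2,\mathbf W)$ at times $1,\dots,n$ are i.i.d. with pmf (2). Each family of weights is independent of the pmf to which it is applied, and it affects $\Omega$ only through its winner. Lemma 1 thus gives $\mathbb E[K_m\mid\Omega]\le1+2^{L_m}$ for $m=1,2,3$, where
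$$L_1=\log\frac{p(\mathbf U_1|\mathbf X,\mathbf Q)}{p(\mathbf U_1|\mathbf Q)},\quad L_2=\log\frac{p(\mathbf U_2|\mathbf Y,\mathbf Q)}{p(\mathbf U_2|\mathbf Q)},\quad L_3=\log\frac{p(\mathbf W|\mathbf U_1,\mathbf U_2,\mathbf Q)}{p(\mathbf W|\mathbf Q)} .$$
Each $L_m$ is a sum of $n$ bounded i.i.d. terms of mean $I_m\ge0$. Hence $\Delta=\sum_m|L_m-nI_m|$ has mean $O(\sqrt n)$, and
$$\mathbb E[K_m\mid\Omega]\le2^{nI_m+\Delta+1},\qquad \mathbb E[K_1+K_2\mid\Omega]\le 2^{n\max\{I_1,I_2\}+\Delta+2}.$$
By Jensen's inequality, the average rates are at most $I_1$, $I_2$ and $\min\{I_3,\max\{I_1,I_2\}\}$, each up to an additive $O(1/\sqrt n)$.

For fixed $n$, the random choices produce only finitely many schemes. The average triple is a convex combination of their rate triples, so it lies in $\mathcal R_{(u)}$. Letting $n\to\infty$ proves part (a). ∎

*Proof of part (b).* Take $Q$ constant.

First consider Example 1 of [1]. Here $(X,Y)$ is uniform on the pairs in $\mathbb Z_5^2$ with $y-x\in\{0,1\}$, and $f$ is the indicator of $x=y$. The graph $G^f_{X|Y}$ is a 5-cycle, so $|U_1|\le2$, and every admissible pmf has $I_1\ge\log5-1>1$. Now take $U_1=\{X\}$ and $U_2=\{Y\}$, and let $W$ be the set of pairs $(\{x\},\{y\})$ with $f(x,y)=Z$. This choice is admissible and has $I_3=H(Z)=1$.

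Next let $X$ and $Y$ be independent Bernoulli$(1/4)$ bits, with $f(x,y)=x\oplus y$. Both confusability graphs are complete, which forces $U_1=\{X\}$ and $U_2=\{Y\}$. Thus $I_1=I_2=h_2(1/4)$, where $h_2$ is the binary entropy function. The graph $\widetilde G_q$ is the 4-cycle joining pairs of different parity, so $W$ determines $Z$. Every admissible pmf therefore has $I_3\ge H(Z)=h_2(3/8)>h_2(1/4)$. ∎

## V. Conclusion

We reproved the two zero-error coding theorems of Ravi and Dey with codes that send positions in lists. In these codes an unlikely input only lengthens the message, so there are no failures to classify or repair. In both networks, the rate follows from a bound on the mean position and Jensen's inequality.
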